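\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\TT}{\mathbb T}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\Large\bf A short proof of the limit law for the minimum\\[3pt] of a branching random walk outside the boundary case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \small

\noindent{\slshape\bfseries Summary.}
Barral, Hu and Madaule showed that, under a first order phase transition, the recentered minimum $M_n$ of a branching random walk converges in law to a randomly shifted Gumbel distribution. We give a short proof of their theorem. It rests on the convergence of the series $\sum_n\EE[\ee^{-M_n}]$, which comes from a linear recursive inequality, and on a Poisson approximation over the last few generations. It uses no local limit theorem, renewal theory, barrier or optional line, and several of the original hypotheses turn out to be unnecessary.

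\medskip
\noindent{\slshape\bfseries Keywords.} Branching random walk, minimal position, additive martingale, Poisson approximation.

\medskip
\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} 60J80, 60F05, 60G70.

}

\section{Introduction}

Let $\mathscr L$ be a point process on $\R$. The branching random walk with reproduction law $\mathscr L$ starts from one particle at $0$, and each particle has children whose displacements form an independent copy of $\mathscr L$. We write $|u|$ for the generation of a particle $u$, $V(u)$ for its position, $\Delta V(u)$ for its displacement from its parent, and $\mathcal F_n$ for the $\sigma$-field generated by the first $n$ generations. We study
$$M_n:=\min_{|u|=n}V(u),\qquad\text{with }\min\emptyset:=\infty,$$
under the normalization
\begin{equation}\label{H1}
\EE\Big[\sum_{|u|=1}\ee^{-V(u)}\Big]=1 .
\end{equation}
Then $W_n:=\sum_{|u|=n}\ee^{-V(u)}$ is a nonnegative martingale, with almost sure limit $W_\infty$. Since $W_n<\infty$, each generation has finitely many particles below any given level. The associated random walk $S_n=X_1+\dots+X_n$, defined under a probability $\bP$, has i.i.d.\ steps distributed as $X$, where
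$$\bE[f(X)]=\EE\Big[\sum_{|u|=1}\ee^{-V(u)}f(V(u))\Big].$$

The linear speed of $M_n$ was found by Hammersley \cite{Ham}, Kingman \cite{Kin} and Biggins \cite{Big76}. In the boundary case $\bE[X]=0$, which corresponds to a second order phase transition, the correction $\frac32\log n$ was obtained in \cite{AR,HS}, and A\"id\'ekon \cite{Aid} proved that $M_n-\frac32\log n$ converges in law. Barral, Hu and Madaule \cite{BHM} treated a first order phase transition, in which $X$ has a positive mean and a heavy left tail. Following them, we assume that for some $\alpha>1$, some $x_0<0$ and some slowly varying function $\ell$,
\begin{equation}\label{H2}
\bE|X|<\infty,\qquad m:=\bE[X]>0,\qquad \bP(X\le z)=\int_{|z|}^\infty p(t)\,\dd t\quad(z\le x_0),
\end{equation}
where $p(t):=t^{-\alpha-1}\ell(t)$. The centering sequence is
$$\alpha_n:=-\log p(n)=(\alpha+1)\log n-\log\ell(n).$$

Our starting point is the following estimate.

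\begin{Proposition}\label{P:sum}
Under \eqref{H1} and \eqref{H2}, $\ \sum_{n\ge0}\EE[\ee^{-M_n}]<\infty$.
\end{Proposition}

We shall use it through the functions
\begin{equation}\label{h}
h_j(s):=\ee^{-s}\,\PP(M_j<s),\qquad\text{which satisfy}\quad \int_\R h_j(s)\,\dd s=\EE[\ee^{-M_j}]\le\EE[W_j]=1 .
\end{equation}

Convergence in law needs one more hypothesis, because brothers may make large negative jumps together. For $|u|=1$, let $\theta_u:=\sum_{|v|=1,\,v\ne u}\delta_{V(u)-V(v)}$. Define a probability kernel $(\Xi_z)_{z\in\R}$ by the disintegration
\begin{equation}\label{palm}
\EE\Big[\sum_{|u|=1}\ee^{-V(u)}F(V(u),\theta_u)\Big]=\int\bP(X\in\dd z)\int\Xi_z(\dd\theta)\,F(z,\theta),\qquad F\ge0 .
\end{equation}
In terms of Lyons' measure $\mathbb Q$ and its spine $(w_n)$ \cite{Lyo}, $\Xi_z$ is the law of $\theta_{w_1}$ given $V(w_1)=z$. Write $\langle f,\theta\rangle:=\int f\,\dd\theta$. We assume, as in \cite{BHM}, that there is a locally finite point process on $\R$, with law $\Xi$, such that for every measurable $f:\R\to\R_+$ with compact support,
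\begin{equation}\label{H3}
\lim_{z\to-\infty}\int\Xi_z(\dd\theta)\,\ee^{-\langle f,\theta\rangle}=\int\Xi(\dd\theta)\,\ee^{-\langle f,\theta\rangle}.
\end{equation}
Let $\theta=\sum_i\delta_{t_i}$ have law $\Xi$, let $M_j^{(1)},M_j^{(2)},\dots$ be independent copies of $M_j$, independent of $\theta$, and put $N_j(s):=\#\{i: M_j^{(i)}<s+t_i\}$.

\begin{theorem}\label{T:main}
Under \eqref{H1}, \eqref{H2} and \eqref{H3}, for every $x\in\R$,
$$\lim_{n\to\infty}\PP(M_n\ge\alpha_n+x)=\EE\big[\exp(-c_*\ee^xW_\infty)\big],$$
where
\begin{equation}\label{cstar}
c_*:=m^{-\alpha-1}\sum_{j\ge0}\int_\R h_j(s)\,\EE\Big[\frac1{1+N_j(s)}\Big]\dd s\ \in(0,\infty).
\end{equation}
\end{theorem}

\begin{Remark}\rm
Theorem \ref{T:main} contains the main theorem of \cite{BHM} (we refer to the arXiv version of June 2014), and Section \ref{S:const} puts $c_*$ in the form used there. That theorem has four further hypotheses:
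\begin{itemize}
\item[(a)] $\bE[(X^+)^\gamma]<\infty$ for some $\gamma>3$;
\item[(b)] $\EE[W_1\log^+W_1]<\infty$;
\item[(c)] tightness of $\theta(\R)$ under $\Xi_z$ as $z\to-\infty$;
\item[(d)] $\lim_{\lambda\to\infty}\limsup_{z\to-\infty}\Xi_z\big(\theta([\lambda,\infty))>0\big)=0$.
\end{itemize}
We use none of them. Condition (b) only decides whether $W_\infty$ is degenerate \cite{Big77,Lyo}. In \cite{BHM} the limit $\Xi$ may have atoms at $-\infty$, which play no role. Its local finiteness on $\R$ follows from (c), by taking $f=\lambda\one_{[-L,L]}$ in \eqref{H3} and letting $\lambda\downarrow0$.
\end{Remark}

\begin{Remark}\label{R:iid}\rm
If the displacements are i.i.d.\ and independent of the number of children, then the brothers of $w_1$ are finitely many and independent of $V(w_1)$. So \eqref{H3} holds with $\theta=0$, and $c_*=m^{-\alpha-1}\sum_{j}\EE[\ee^{-M_j}]$. This is the constant in the journal version of \cite{BHM}; see also the account in \cite{CH}.
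\end{Remark}

The proof in \cite{BHM} adapts the method of \cite{Aid}. It finds the sharp left tail of $M_n-\alpha_n$ and transfers it along an optional line. To obtain the tail, it excludes paths with two large jumps, inserts a barrier after the jump, and controls the brothers of the whole spine, using Stone's local limit theorem and renewal estimates. Chen and Hou \cite{CH} recently adapted the same method to stretched exponential tails, and also obtained the extremal process in that setting. We know of no other approach to the theorem.

We keep from \cite{BHM} the picture that the minimum is created by one large jump shortly before time $n$. Indexing such jumps by their date and landing point agrees with the description of the extremal process in \cite{CH}. Lemma \ref{L:FN} is a bound of Fuk--Nagaev type \cite{FN}. Poisson approximation through sums of conditional probabilities is classical, see Freedman \cite{Fre}, and a Cox limit driven by $W_\infty$ and created by the last step alone appears in Ghosh and Mallein \cite{GM}. The simplification here comes from proving Proposition \ref{P:sum} first, by a recursion. After that, the path following a jump never has to be examined.

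\section{Outline of the proof}\label{S:outline}

Let $\varepsilon\in(0,m)$ be the constant given by Lemma \ref{L:FN} below. Fix $x\in\R$ and put $y=y_n:=\alpha_n+x$, so that
\begin{equation}\label{y}
\ee^{y}p(n)=\ee^x .
\end{equation}
For a particle $u$, let $M_j(u)$ be the minimum of $V(u')-V(u)$ over the descendants $u'$ of $u$ in generation $|u|+j$. Set $s(u):=y-V(u)$. The following notions depend on $n$.
\begin{itemize}
\item A particle $u$ is a \emph{drop} if $\Delta V(u)<-\varepsilon n$.
\item It is \emph{regular} if neither it nor any of its ancestors is a drop. The set of regular particles of generation $k$ is $\TT_k^\circ$.
\item A particle $u$ of generation $n-j$, with $0\le j<n$, is \emph{successful} if it is a drop and $M_j(u)<s(u)$. The last inequality says that its line of descent is below $y$ at time $n$.
\end{itemize}
For integers $n>T\ge1$, define
$$A_v:=\{v\text{ has a successful child $u$ with }|s(u)|\le T\},\qquad
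\mathcal A_{n,T}:=\bigcup_{k=n-T}^{n-1}\ \bigcup_{v\in\TT_k^\circ}A_v .$$
Clearly $\mathcal A_{n,T}\subset\{M_n<y\}$. The first step shows that the two events almost coincide.

\begin{Proposition}\label{P:loc}
Under \eqref{H1} and \eqref{H2},
$$\lim_{T\to\infty}\ \limsup_{n\to\infty}\ \PP\big(\{M_n<y\}\setminus\mathcal A_{n,T}\big)=0 .$$
\end{Proposition}

The second step is a Poisson approximation for the events $A_v$. Let
$$N_{j,T}(s):=\#\{i:\ |s+t_i|\le T,\ M_j^{(i)}<s+t_i\}$$
and
$$\kappa_{j,T}:=m^{-\alpha-1}\int_{-T}^Th_j(s)\,\EE\Big[\frac1{1+N_{j,T}(s)}\Big]\dd s,\qquad c_T:=\sum_{j=0}^{T-1}\kappa_{j,T}.$$

\begin{Proposition}\label{P:poisson}
Under \eqref{H1}, \eqref{H2} and \eqref{H3}, for every $T\ge1$ we have $c_T\ge c_1>0$ and
$$\lim_{n\to\infty}\PP(\mathcal A_{n,T}^c)=\EE\big[\exp(-c_T\,\ee^xW_\infty)\big].$$
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T:main} from the three propositions]
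By Proposition \ref{P:sum} and \eqref{h}, we have $\sum_j\int h_j<\infty$, so $c_*<\infty$. As $T\to\infty$, $N_{j,T}(s)\uparrow N_j(s)$, and dominated convergence in $(j,s)$ gives $c_T\to c_*$. In particular $c_*\ge c_1>0$. It remains to write
$$\PP(M_n\ge y)=\PP(\mathcal A_{n,T}^c)-\PP\big(\{M_n<y\}\setminus\mathcal A_{n,T}\big)$$
and to let $n\to\infty$, then $T\to\infty$.
\end{proof}

Section \ref{S:rw} contains the one random walk estimate that we need. Propositions \ref{P:sum} and \ref{P:loc} are proved in Section \ref{S:loc}, and Proposition \ref{P:poisson} in Section \ref{S:poisson}. Section \ref{S:const} only concerns the form of the constant.

\section{Preliminaries on the random walk $(S_n)$}\label{S:rw}

We use two standard facts. The first is the many-to-one formula, which follows from the definition of $X$ by induction (see \cite{Shi}): if $u_i$ denotes the ancestor of $u$ in generation $i$, then for measurable $F\ge0$,
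\begin{equation}\label{mto}
\EE\Big[\sum_{|u|=k}\ee^{-V(u)}F(V(u_1),\dots,V(u_k))\Big]=\bE[F(S_1,\dots,S_k)].
\end{equation}
The second concerns regular variation \cite[Proposition 1.3.6 and Theorem 1.5.2]{BGT}: $p(t)=t^{-\alpha-1+o(1)}$ as $t\to\infty$, and for every $\lambda_0>0$,
\begin{equation}\label{rv}
\frac{p(\lambda n)}{p(n)}\longrightarrow\lambda^{-\alpha-1}\qquad\text{uniformly in }\lambda\ge\lambda_0 .
\end{equation}
In particular $y=O(\log n)$, and $\bE[(X^-)^{1+\delta}]<\infty$ for $0<\delta<\alpha-1$, where $X^-:=\max(-X,0)$.

\begin{Lemma}\label{L:FN}
Under \eqref{H2}, there is $\varepsilon\in(0,m)$ such that
$$r_n:=\bP\Big(S_n\le\frac{mn}2,\ \min_{i\le n}X_i\ge-\varepsilon n\Big)=O(n^{-\alpha-2}).$$
\end{Lemma}

\begin{proof}
Fix $\delta\in(0,\alpha-1)$ and put
$$\varepsilon:=\frac{\delta m}{4(\alpha+2)},\qquad\zeta:=\varepsilon n,\qquad\lambda:=\frac{\delta\log\zeta}{\zeta},$$
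with $n$ so large that $\zeta\ge\ee$. Since $(\log t)/t$ decreases on $[\ee,\infty)$, we have $\ee^{\lambda t}\le(\ee\vee t)^\delta$ for $0\le t\le\zeta$. Together with $\ee^{\lambda t}-1\le\lambda t\,\ee^{\lambda t}$, this gives
$$\frac{\ee^{-\lambda X}\one_{\{X\ge-\zeta\}}-1}{\lambda}\le X^-(\ee\vee X^-)^\delta .$$
The right side is integrable, and the left side tends to $-X$ as $n\to\infty$. By the reverse Fatou lemma, $\bE[\ee^{-\lambda X}\one_{\{X\ge-\zeta\}}]\le1-\frac34m\lambda$ for large $n$. Markov's inequality then yields
$$r_n\le\ee^{\lambda mn/2}\Big(1-\frac34m\lambda\Big)^n\le\ee^{-\lambda mn/4}=\zeta^{-\alpha-2}.\qedhere$$
\end{proof}

From now on $K:=2\varepsilon^{-\alpha-1}$. By \eqref{rv}, for all large $n$,
\begin{equation}\label{sup}
\sup_{t\ge\varepsilon n}p(t)\le Kp(n).
\end{equation}

\section{Proofs of Propositions \ref{P:sum} and \ref{P:loc}}\label{S:loc}

\begin{proof}[Proof of Proposition \ref{P:sum}]
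A particle that realizes $M_n$ is above $mn/2$, or is regular and at most at $mn/2$, or has a drop on its ancestral line. Therefore
$$\ee^{-M_n}\le\ee^{-mn/2}+\sum_{u\in\TT_n^\circ}\ee^{-V(u)}\one_{\{V(u)\le mn/2\}}+\sum_{j=0}^{n-1}\sum_{|u|=n-j}\one_{\{u\text{ is a drop}\}}\,\ee^{-V(u)}\,\ee^{-M_j(u)} .$$
Put $a_n:=\EE[\ee^{-M_n}]$ and $\sigma_n:=a_0+\dots+a_n$. The branching property and \eqref{mto} give
$$a_n\le\ee^{-mn/2}+r_n+\bP(X<-\varepsilon n)\,\sigma_{n-1}.$$
Since $\sigma_{n-1}\ge a_0=1$, it follows that
$$\sigma_n\le(1+\beta_n)\,\sigma_{n-1},\qquad\text{where}\quad\beta_n:=\ee^{-mn/2}+r_n+\bP(X<-\varepsilon n).$$
By Lemma \ref{L:FN} and $\bE|X|<\infty$, the series $\sum\beta_n$ converges. Hence $(\sigma_n)$ is bounded.
\end{proof}

The next lemma holds wherever the parent is located and however it got there.

\begin{Lemma}\label{L:first}
Assume \eqref{H1} and \eqref{H2}, and let $n$ be large. Let $0\le j<n$, $b\in\R$, and let $I\subset\R$ be a Borel set. For a particle of generation $n-1-j$ located at $b$, the expected number of successful children $u$ with $s(u)\in I$ is at most
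$$K\ee^{x-b}\int_Ih_j(s)\,\dd s .$$
\end{Lemma}

\begin{proof}
A child with displacement $z$ has $s(u)=s:=y-b-z$, and
$$\ee^z\,\PP(M_j<s)=\ee^{y-b}h_j(s).$$
By the definition of $X$, the expected number in question is therefore
$$\ee^{y-b}\,\bE\big[(h_j\one_I)(y-b-X)\,\one_{\{X<-\varepsilon n\}}\big]=\ee^{y-b}\int_{\varepsilon n}^\infty(h_j\one_I)(y-b+t)\,p(t)\,\dd t .$$
We conclude by \eqref{sup} and \eqref{y}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:loc}]
Suppose that some particle of generation $n$ is below $y$ and that $\mathcal A_{n,T}$ fails. Either this particle is regular, or the first drop $u$ on its ancestral line is successful and has a regular parent. In the second case, writing $|u|=n-j$, we must have $j\ge T$ or $|s(u)|>T$.

For large $n$ we have $y\le mn/2$. By \eqref{mto}, the first case then has probability at most $\ee^yr_n=\ee^xr_n/p(n)$, which tends to $0$ by Lemma \ref{L:FN}. For the second case, we sum the bound of Lemma \ref{L:first} over all parents in generation $n-1-j$ and use $\EE[W_{n-1-j}]=1$. This gives
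$$\limsup_{n\to\infty}\PP\big(\{M_n<y\}\setminus\mathcal A_{n,T}\big)\le K\ee^x\sum_{j\ge0}\int_\R h_j(s)\,\one_{\{j\ge T\text{ or }|s|>T\}}\,\dd s .$$
The right side tends to $0$ as $T\to\infty$, because $\sum_j\int h_j<\infty$.
\end{proof}

\section{Proof of Proposition \ref{P:poisson}}\label{S:poisson}

Fix $T\ge1$. For $0\le j<T$ and a particle $v$ of generation $n-1-j$ located at $b$, write the probability of $A_v$ as $\ee^{x-b}g_{n,j}(b)$. By Lemma \ref{L:first} and \eqref{h},
\begin{equation}\label{gbound}
0\le g_{n,j}\le K\qquad\text{for large }n .
\end{equation}

\begin{Lemma}\label{L:family}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}. If $b_n/n\to m$, then $g_{n,j}(b_n)\to\kappa_{j,T}$.
\end{Lemma}

\begin{proof}
Write $b=b_n$. Since $y=o(n)$ and $\varepsilon<m$, for large $n$ every child $u$ of $v$ with $|s(u)|\le T$ is a drop. Hence
\begin{equation}\label{share}
\one_{A_v}=\sum_{u\text{ child of }v}\frac{\one_{\{|s(u)|\le T,\ M_j(u)<s(u)\}}}{1+\nu_u},
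\end{equation}
where $\nu_u$ is the number of brothers $u'$ of $u$ with $|s(u')|\le T$ and $M_j(u')<s(u')$. Note that $s(u')=s(u)+V(u)-V(u')$, and that given the displacements of the children, their variables $M_j(\cdot)$ are independent copies of $M_j$. We take expectations using \eqref{palm}, substitute $z=y-b-s$, and use \eqref{y}. The result is
\begin{equation}\label{g}
g_{n,j}(b)=\int_{-T}^T\frac{p(b-y+s)}{p(n)}\,h_j(s)\,\EE_{y-b-s}\Big[\frac1{1+N_{j,T}(s)}\Big]\dd s,
\end{equation}
where $\EE_z$ indicates that $\theta=\sum_i\delta_{t_i}$ has law $\Xi_z$ instead of $\Xi$.

By \eqref{rv}, the ratio in \eqref{g} tends to $m^{-\alpha-1}$ uniformly in $|s|\le T$. Next, $\frac1{1+N}=\int_0^1r^N\dd r$, and for $0<r<1$,
$$\EE\big[r^{N_{j,T}(s)}\,\big|\,\theta\big]=\ee^{-\langle f,\theta\rangle},\qquad f(t):=-\one_{\{|s+t|\le T\}}\log\big(1-(1-r)\PP(M_j<s+t)\big).$$
The function $f$ is nonnegative, bounded and compactly supported, and $y-b-s\to-\infty$. So \eqref{H3} applies for each $r$ and $s$. Dominated convergence, in $r$ and then in $s$, gives the lemma.
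\end{proof}

\begin{proof}[Proof of Proposition \ref{P:poisson}]
The event $A_v$ increases with $T$, so by Lemma \ref{L:family} so does $\kappa_{0,T}$. Thus $c_T\ge\kappa_{0,T}\ge\kappa_{0,1}=c_1$. Moreover $c_1>0$, because $h_0(s)=\ee^{-s}$ for $s>0$ and $N_{0,1}(s)<\infty$ by local finiteness.

For $n-T\le k<n$, let $B_k:=\bigcap_{v\in\TT_k^\circ}A_v^c$, so that $\mathcal A_{n,T}^c=\bigcap_kB_k$. Let $\mathcal G_k$ be the $\sigma$-field generated by $\mathcal F_k$ and by the entire subtrees, with their positions, rooted at the non-regular particles of generation $k$. The event $A_v$ involves only the positions of the children of $v$ and the subtrees of those children that are drops. No descendant of a drop is regular, so
\begin{equation}\label{meas}
B_i\in\mathcal G_k\qquad\text{for }i<k .
\end{equation}

\emph{One generation.} Fix $0\le j<T$ and let $k=n-1-j$. Given $\mathcal G_k$, the particles of $\TT_k^\circ$ start independent branching random walks. Hence
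$$\PP(B_k\mid\mathcal G_k)=\prod_{v\in\TT_k^\circ}(1-q_v),\qquad q_v:=\ee^{x-V(v)}g_{n,j}(V(v)).$$
By the triangle inequality and \eqref{mto},
$$\EE\Big|\sum_{v\in\TT_k^\circ}q_v-\kappa_{j,T}\,\ee^xW_k\Big|\le\ee^x\,\bE\Big|g_{n,j}(S_k)\one_{\{\min_{i\le k}X_i\ge-\varepsilon n\}}-\kappa_{j,T}\Big| .$$
The right side tends to $0$ by bounded convergence, in view of \eqref{gbound}. Indeed, $g_{n,j}(S_k)\to\kappa_{j,T}$ almost surely by the law of large numbers and Lemma \ref{L:family}, and the indicator vanishes with probability at most $n\bP(X<-\varepsilon n)\to0$. Thus $\sum_vq_v\to\kappa_{j,T}\,\ee^xW_\infty$ in probability.

Also $\sup_vq_v\le K\ee^{x-M_k}$, which tends to $0$ in probability by Proposition \ref{P:sum}. Since
$$\Big|\prod_v(1-q_v)-\ee^{-\sum_vq_v}\Big|\le\sum_vq_v^2\le\Big(\sup_vq_v\Big)\sum_vq_v,$$
we get $\PP(B_k\mid\mathcal G_k)\to\exp(-\kappa_{j,T}\,\ee^xW_\infty)$ in probability. The $\mathcal F_{n-T}$-measurable variable
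$$\xi_k:=\exp(-\kappa_{j,T}\,\ee^xW_{n-T})$$
has the same limit, and both variables lie in $[0,1]$. So
\begin{equation}\label{L1}
\EE\big|\PP(B_k\mid\mathcal G_k)-\xi_k\big|\longrightarrow0 .
\end{equation}

\emph{All $T$ generations.} With all indices in $[n-T,n-1]$,
$$\prod_k\one_{B_k}-\prod_k\xi_k=\sum_kZ_k\,(\one_{B_k}-\xi_k),\qquad Z_k:=\prod_{i<k}\one_{B_i}\prod_{i>k}\xi_i .$$
The variable $Z_k$ lies in $[0,1]$, and it is $\mathcal G_k$-measurable by \eqref{meas}. Conditioning the $k$-th term on $\mathcal G_k$ and using \eqref{L1}, we obtain
$$\Big|\PP(\mathcal A_{n,T}^c)-\EE\big[\exp(-c_T\,\ee^xW_{n-T})\big]\Big|\le\sum_{k=n-T}^{n-1}\EE\big|\PP(B_k\mid\mathcal G_k)-\xi_k\big|\longrightarrow0 .$$
Since $W_{n-T}\to W_\infty$, the proposition follows. This completes the proof of Theorem \ref{T:main}.
\end{proof}

\section{Another expression for $c_*$}\label{S:const}

Let $\eta_j$ be the number of particles of generation $j$ located at $M_j$, and define $\eta_j(u)$ in the same way in the subtree of $u$. Let $(M_j^{(i)},\eta_j^{(i)})$ be independent copies of $(M_j,\eta_j)$, with these pairs, $\theta$ and the branching random walk all independent. On $\{M_j<\infty\}$, put
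$$\rho_j:=\frac{\eta_j\prod_i\one_{\{M_j^{(i)}\ge M_j+t_i\}}}{\eta_j+\sum_i\eta_j^{(i)}\one_{\{M_j^{(i)}=M_j+t_i\}}},$$
and put $\rho_j:=0$ otherwise.

\begin{Proposition}\label{P:const}
Under \eqref{H1}, \eqref{H2} and \eqref{H3}, $\ c_*=m^{-\alpha-1}\sum_{j\ge0}\EE[\ee^{-M_j}\rho_j]$.
\end{Proposition}

\begin{proof}
We compute the limit in Lemma \ref{L:family} a second time. In \eqref{share}, a unit mass is shared equally among the successful children in the window $|s(u)|\le T$. Share it instead among those of them that minimize $V(u)+M_j(u)$, in proportion to $\eta_j(u)$. Then \eqref{g} holds with $h_j(s)\,\EE_z[(1+N_{j,T}(s))^{-1}]$ replaced by
$$\ee^{-s}\,\EE_z\big[\one_{\{M_j<s\}}\,\rho_{j,T}(s)\big],\qquad z=y-b-s,$$
where $\rho_{j,T}(s)$ is defined like $\rho_j$, using only the indices $i$ with $|s+t_i|\le T$.

Since $\frac k{k+N}=\int_0^1kr^{k-1}r^N\dd r$ for $k\ge1$, we have
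$$\EE\big[\rho_{j,T}(s)\,\big|\,\theta,\ M_j=a,\ \eta_j=k\big]=\int_0^1kr^{k-1}\ee^{-\langle f,\theta\rangle}\dd r,$$
where $f(t):=-\log\EE\big[\one_{\{M_j>a+t\}}+r^{\eta_j}\one_{\{M_j=a+t\}}\big]$ if $|s+t|\le T$, and $f(t):=0$ otherwise. This $f$ may take the value $\infty$. But \eqref{H3} extends to such functions, because $|\ee^{-\langle f,\theta\rangle}-\ee^{-\langle f\wedge L,\theta\rangle}|\le\ee^{-L}$ for every point measure $\theta$ and every $L>0$. As before, we conclude that
$$\kappa_{j,T}=m^{-\alpha-1}\int_{-T}^T\ee^{-s}\,\EE\big[\one_{\{M_j<s\}}\,\rho_{j,T}(s)\big]\dd s .$$
Sum over $j<T$ and let $T\to\infty$. We have $\rho_{j,T}(s)\downarrow\rho_j$, the integrand is at most $h_j(s)$, and $\int\ee^{-s}\one_{\{M_j<s\}}\dd s=\ee^{-M_j}$. Dominated convergence gives the formula.
\end{proof}

\begin{Remark}\rm
By the definition of $\mathbb Q$,
$$\EE[\ee^{-M_j}\rho_j]=\EE_{\mathbb Q}\big[\one_{\{V(w_j)=M_j\}}\,\rho_j/\eta_j\big].$$
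So Proposition \ref{P:const} is the formula for $c_*$ in Section 5 of the arXiv version of \cite{BHM}, with one misprint corrected. The expectation printed there has an extra factor $\ee^{-V(w_j)}$, which should cancel against a factor $\ee^{V(w_j)}$ omitted in the preceding integration. With the extra factor, in the case of Remark \ref{R:iid} the expectation for $j=1$ would be $\EE[\ee^{-2M_1}]=\infty$.
\end{Remark}

\end{document}
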